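\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\e}{\varepsilon}

\title[Classification of singular Yamabe metrics by their period]{Classification of fractional, singular Yamabe metrics on a twice-punctured sphere by their period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every complete, conformally flat metric of constant positive fractional $Q$-curvature on a twice-punctured $n$-sphere is known to be a Delaunay metric, determined by its necksize. We prove that the period is a strictly decreasing function of the necksize for every order $1\le s<n/2$. We prove the same for $s<1$ close to one, and for all $s\in(0,1)$ in all but finitely many dimensions. For every $n\ge3$ and $0<s<n/2$ we determine exactly which periods occur. This gives an exact count of the solutions on $\Ss^1\times\Ss^{n-1}$.
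\end{abstract}

\maketitle

\section{Introduction}

Classifying the solutions of a conformally invariant equation with two singular points involves two tasks. One must show that every solution is periodic. One must then decide which periods occur, and how many solutions share a period. The second task is what solves the equation on the compact quotients $\Ss^1\times\Ss^{n-1}$, and it is the subject of this paper.

Let $n\ge3$ and $0<s<n/2$, and put
\[
a=\frac n2-s,\qquad b=\frac n2+s,\qquad p=\frac ba,\qquad c_{n,s}=2^{2s}\frac{\Gamma(b/2)^2}{\Gamma(a/2)^2}.
\]
We consider positive smooth solutions of
\begin{equation}\label{eq:Q}
(-\Delta)^su=c_{n,s}u^p\quad\text{in}\quad\R^n\setminus\{0\}.
\end{equation}
If $s$ is not an integer, we assume as usual that $u(1+|x|)^{-n-2s}$ is integrable. We call $u$ singular if the origin is not removable. A singular solution is radial, and $u(x)=|x|^{-a}v(-\ln|x|)$ turns \eqref{eq:Q} into
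\begin{equation}\label{eq:C}
v=K*v^p\quad\text{in}\quad\R,\qquad
\frac1{\widehat K(\xi)}=\Theta(\xi):=\prod_{j\ge0}\frac{1+\xi^2/(a+2j)^2}{1+\xi^2/(b+2j)^2};
\end{equation}
see \cite{DG} and \cite[\S2.1]{Six}. The symbol $\Theta$ increases from $1$ to $\infty$ on $[0,\infty)$. We define $k_*>0$ by $\Theta(k_*)=p$ and set $T_*=2\pi/k_*$.

Periodic solutions were constructed by DelaTorre, del Pino, Gonz\'alez and Wei \cite{DPGW} and by Jin and Xiong \cite{JX}. Andrade, DelaTorre, do \'O, Ratzkin and Wei \cite{ADORW} proved that there are no other singular solutions when $s\in(1-\delta,1)$. The classification is due to Frank and K\"onig \cite{FK} for $s=2$, to Jin, Liao and Xiong \cite{JLX} for $0<s<1$, and to K\"onig \cite{Ko} for all integers $s$. Andrade, DelaTorre, K\"onig, Ratzkin, Wei and Yang settled the remaining orders. We use their result as a starting point.

\begin{theoremA}[{\cite[Theorem 1 and \S2.1]{Six}}]
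The singular solutions of \eqref{eq:Q} correspond to the continuous solutions of \eqref{eq:C} that are bounded above and away from zero. Up to translation, these are the constant $1$ and, for each necksize $\e\in(0,1)$, exactly one solution $v_\e$ with minimum $\e$. This solution is smooth, even and periodic with least period $T_\e$, and $v_\e'\ne0$ between consecutive extrema. Moreover $T_\e\to T_*$ as $\e\to1$, and $T_\e\to\infty$ as $\e\to0$.
\end{theoremA}

We also use that $u$ is radially nonincreasing \cite[\S2.1.1]{Six}. Since $v_\e$ is even, this gives $|v_\e'|\le av_\e$.

Theorem A does not say whether two Delaunay solutions can have the same period, or whether a period can lie below $T_*$. That the period determines the solution is asserted without proof in the introduction of \cite{ADORW}. For $s=1$ it is a classical property of an ODE; see \cite{Sch,BDL}. We know of no proof for any other range of orders, or even for the Paneitz case $s=2$. Our main result is the following.

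\begin{theorem}\label{thm:main}
There exist $\delta>0$ and $n_0$ with the following property. Let $n\ge3$, and assume one of
\[
\text{\rm(a)}\ \ 1\le s<\tfrac n2,\qquad\text{\rm(b)}\ \ 1-\delta<s<1,\qquad\text{\rm(c)}\ \ 0<s<1\text{ and }n\ge n_0 .
\]
Then $\e\mapsto T_\e$ is a strictly decreasing homeomorphism of $(0,1)$ onto $(T_*,\infty)$. Moreover, every $T_\e$-periodic solution of $\phi=K*(pv_\e^{p-1}\phi)$ is a multiple of $v_\e'$.
\end{theorem}

Our second result needs no restriction on the order. Feng and Yang \cite{FY} proved its analogue for the critical Hartree equation by a different method.

\begin{theorem}\label{thm:periods}
Let $n\ge3$ and $0<s<n/2$. The set of least periods of Delaunay solutions is exactly $(T_*,\infty)$.
\end{theorem}

Solutions of \eqref{eq:Q} with $u(e^Tx)=e^{-aT}u(x)$ correspond to constant $Q_s$-curvature metrics conformal to the product $(\R/T\mathbf Z)\times\Ss^{n-1}$.

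\begin{corollary}\label{cor:count}
Let $n\ge3$ and $0<s<n/2$. Then $|x|^{-a}$ is the only such solution if and only if $T\le T_*$. In the cases of Theorem~\ref{thm:main} there are exactly $\lceil T/T_*\rceil$ such solutions up to dilation.
\end{corollary}

The proof of Theorem~\ref{thm:main} rests on two ideas. In \S\ref{sec:crit} we show that one pointwise inequality for $v''$ excludes even periodic Jacobi fields. In \S\ref{sec:class} we prove this inequality for $s\ge1$. To do so we find a condition on $v'''/v'$ that is preserved both by taking powers and by convolution with $K$. Pairing a monotone second eigenfunction with an explicit test function, and then continuing along a branch, follows the scheme of Frank and Lenzmann \cite{FL}. Preservation of sign patterns is the basic idea of total positivity \cite{Kar}, which was used for \eqref{eq:C} in \cite{Ko,Six}.

For $s<1$ we prove Theorem~\ref{thm:periods} in \S\ref{sec:KW}, using an identity of Kazdan--Warner type \cite{KW} on the circle. In \S\ref{sec:small} we prove cases (b) and (c) by compactness.

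\begin{remark}
We expect Theorem~\ref{thm:main} to hold for all $0<s<n/2$, but we do not prove this. The case $3\le n<n_0$, $s\le1-\delta$ remains open, and the constants $\delta$ and $n_0$ are not explicit.
\end{remark}

\section{Qualitative properties of Delaunay solutions}

\subsection{The kernel}
We identify kernels with their convolution operators. For $0<\alpha\le\beta$ let
\[
G_\alpha=\Big(1-\frac{\partial^2}{\alpha^2}\Big)^{-1},\qquad
M_{\alpha,\beta}=\frac{\alpha^2}{\beta^2}+\Big(1-\frac{\alpha^2}{\beta^2}\Big)G_\alpha,\qquad
K_{\alpha,\beta}=\prod_{j\ge0}M_{\alpha+2j,\beta+2j}.
\]
These are convolutions with probability measures. By \eqref{eq:C},
\begin{equation}\label{eq:factor}
K=K_{a,b}=M_{a,b}K_{a+2,b+2},\qquad\text{and}\qquad K=G_aK_{a+2,b}\ \text{ if }s\ge1 .
\end{equation}
The first assertion of the next lemma is also in \cite[\S2.1.2]{Six}.

\begin{lemma}\label{lem:mix}
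There is a probability measure $\mu$ on $(0,\infty)$ with $K=\int e^{\tau\partial^2}d\mu(\tau)$. If $s\ge1$, then $\mu$ has a log-concave density.
\end{lemma}

\begin{proof}
As a function of $\xi^2$, the symbol of $M_{\alpha,\beta}$ is the Laplace transform of a mixture of $\delta_0$ and the exponential law of rate $\alpha^2$. The means are summable, so these laws have an infinite convolution $\mu$. It has no atom at $0$, since $\widehat K(\infty)=0$.

Let $m=\lfloor s\rfloor\ge1$. Then $K=G_aG_{a+2}\cdots G_{a+2m-2}K_{a+2m,b}$. If $s=m$, then $\mu$ is a convolution of exponential laws, and is log-concave. Otherwise the zeros and poles of the symbol of $K_{a+2m,b}$ interlace. By partial fractions, its mixing density $\tilde\mu$ is then a positive combination of exponentials with rates larger than $a^2$. Its convolution with $e^{-a^2\tau}$ is $e^{-a^2\tau}\int_0^\tau e^{a^2r}\tilde\mu(r)\,dr$. The integral is concave in $\tau$, so this function is log-concave. The other convolutions preserve log-concavity.
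\end{proof}

On odd $2L$-periodic functions, $K$ is therefore a mixture of Dirichlet heat operators on $(0,L)$. In particular it has a positive kernel there.

\begin{lemma}\label{lem:order}
Let $g$ be continuous, $2L$-periodic, either even or odd, and nonnegative but not identically zero on $(0,L)$. Let $\psi$ be even, $2L$-periodic, bounded, and nonincreasing on $(0,L)$. Assume either that $s\ge1$, or that $\psi$ is continuous, $g\in C^2$ and $g''\le b^2g$ on $(0,L)$. Then $K(g\psi)/Kg$ is nonincreasing on $(0,L)$.
\end{lemma}

\begin{proof}
We first treat a single factor $M$. Let either $M=G_\alpha$, or $M=M_{\alpha,\beta}$ with $\alpha<\beta$ and $g''\le\beta^2g$ on $(0,L)$. In both cases $F=Mg$ is positive and satisfies $F''\le\alpha^2F$ on $(0,L)$. Put $c(t)=\cosh\alpha t$ if $g$ is even, and $c(t)=\sinh\alpha t$ if $g$ is odd. The Wronskian $Fc'-F'c$ vanishes at $0$ and is nondecreasing. Hence $c(t)/F(t)$ is nondecreasing on $(0,L)$. Likewise $c(L-t)/F(t)$ is nonincreasing.

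By superposition we may take $\psi=1$ on $(0,t_1)$ and $\psi=0$ on $(t_1,L)$. On $(t_1,L)$ the function $M(g\psi)$ is a nonnegative multiple of $c(L-t)$. On $(0,t_1)$ the function $F-M(g\psi)$ is a nonnegative multiple of $c(t)$. Any jump at $t_1$ is downward. So $M(g\psi)/F$ is nonincreasing.

The inequality $g''\le b^2g$ on $(0,L)$ is preserved by every factor, and it holds automatically for $G_ag$. If $s<1$, we apply the factors of $K_{a,b}$ one after another. If $s\ge1$, we apply $G_a$ and then the factors of $K_{a+2,b}$. In both cases $\beta\ge b$ at every step, and we conclude by passing to the limit.
\end{proof}

\subsection{The Delaunay family}
From now on we translate $v=v_\e$ so that its maximum is at $0$, and we write
\[
L=T_\e/2,\qquad k=\pi/L,\qquad f=v^p,\qquad V=v^{p-1},\qquad y=v'/v .
\]
Thus $v'<0$ on $(0,L)$. We call $\theta=kt$ the angular variable. Equation \eqref{eq:C} can be written as
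\begin{equation}\label{eq:ell}
\ell(D)v=N(v),\qquad\ell=\frac{\Theta-1}{p-1},\qquad N(v)=\frac{v^p-v}{p-1}.
\end{equation}
For $p=1$ we set $N(v)=v\ln v$. The integral of $N(v)$ over a period is zero, so $\min v<1<\max v$. We state the next lemma for sequences of equations, as this is needed in \S\ref{sec:small}.

\begin{lemma}\label{lem:exp}
Let $p_i\to p\in[1,\infty)$. Let $\ell_i$ be even, nondecreasing on $[0,\infty)$ and zero at $0$. Suppose they converge locally uniformly to a continuous function $\ell$ that is strictly increasing and unbounded on $[0,\infty)$. Let $v_i$ be smooth, even, $2\pi/k_i$-periodic solutions of $\ell_i(D)v_i=N_i(v_i)$ that decrease strictly on $(0,\pi/k_i)$. Assume $k_i\to k\in(0,\infty)$ and $C^{-1}\le v_i\le C$.

Then $(v_i)$ is bounded in every $C^m$. If $\min v_i\to1$, then $\ell(k)=1$ and, for some positive $e_i\to0$,
\begin{equation}\label{eq:exp}
v_i=1+e_i\cos\theta+e_i^2\Big(A\cos2\theta-\frac p4\Big)+o(e_i^2),\qquad A=\frac p{4(\ell(2k)-1)}>0,
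\end{equation}
in every $C^m$.
\end{lemma}

\begin{proof}
Write $v_i=\sum_{j\ge0}c_j\cos j\theta$ and $e_i=c_1$. Since $c_j=\frac2{\pi j}\int_0^\pi|\partial_\theta v_i|\sin j\theta\,d\theta$ for $j\ge1$, we have $|c_j|\le e_i$. For $m\ge1$, the Moser inequality $\|\partial^mN_i(v_i)\|_2\le C_m\|\partial^mv_i\|_2$ gives
\[
\sum\ell_i(jk_i)^2j^{2m}c_j^2\le C_m^2\sum j^{2m}c_j^2 .
\]
For large $i$ we have $\ell_i(jk_i)^2\ge2C_m^2$ beyond a fixed index $j$. Hence $\|v_i-c_0\|_{C^m}=O(e_i)$ for every $m$.

If $\min v_i\to1$, then $\int N_i(v_i)=0$ forces $v_i\to1$. Since $v_i$ takes the value $1$, we have $v_i-1=O(e_i)$, and
\[
N_i(v_i)=(v_i-1)+\tfrac{p_i}2(v_i-1)^2+O(e_i^3)
\]
in every $C^m$. The mode $j=1$ gives $\ell(k)=1$. So $\ell_i(jk_i)-1$ is bounded away from zero for $j\ne1$, and these modes are $O(e_i^2)$ in every $C^m$. Inserting $v_i-1=e_i\cos\theta+O(e_i^2)$ in the quadratic term gives \eqref{eq:exp}.
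\end{proof}

\begin{lemma}\label{lem:cont}
Fix $n$ and $s$. Then $T_\e$ is continuous in $\e\in(0,1)$, and so is $v_\e$, as a function of $\theta$, in every $C^m$. As $\e\to1$, the expansion \eqref{eq:exp} holds.
\end{lemma}

\begin{proof}
From $|v'|\le av$ and \eqref{eq:C} we obtain
\begin{equation}\label{eq:sup}
V\le\Big(\int K(t)e^{-b|t|}dt\Big)^{-1}.
\end{equation}
So the family is bounded and uniformly Lipschitz. Let $\e_i\to\e\in(0,1)$, and place the minima at the origin. Every locally uniform limit solves \eqref{eq:C} and has minimum $\e$ at the origin. By Theorem A it is the solution of necksize $\e$. If the half-periods tend to $L'\in[0,\infty]$, this limit is monotone on $[0,L')$. If $L'$ is finite, the limit is also $2L'$-periodic, or constant when $L'=0$. Therefore $L'=T_\e/2$. The remaining assertions follow from Lemma~\ref{lem:exp}.
\end{proof}

\begin{lemma}\label{lem:second}
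Every Delaunay solution satisfies $f''\le b^2f$.
\end{lemma}

\begin{proof}
Let $\tilde K=K_{a+2,b+2}$, $Z=v-v''/a^2$ and $B=v+v'/a\ge0$. By \eqref{eq:factor}, $Z=\tilde K(f-f''/b^2)$. Also
\begin{equation}\label{eq:f1}
f-\frac{f''}{b^2}=\frac{VZ}p+\frac{p-1}p\,f\Big(1-\frac{y^2}{a^2}\Big)\ge\frac{VZ}p .
\end{equation}
Since $VB=f+f'/b$, we have $(1-\partial/a)B=Z=(1-\partial/b)\tilde K(VB)$. Thus
\[
B=\Big[\frac1p+\Big(1-\frac1p\Big)(1-\partial/a)^{-1}\Big]\tilde K(VB)>\frac1p\tilde K(VB)\ge0 .
\]
If $Z$ is negative somewhere, let $c>0$ be minimal with $Z+cB\ge0$. Then $Z+cB>p^{-1}\tilde K(V(Z+cB))\ge0$ everywhere, which contradicts minimality. So $Z\ge0$, and the lemma follows from \eqref{eq:f1}.
\end{proof}

\section{A criterion for nondegeneracy}\label{sec:crit}

On even $2L$-periodic functions define
\[
P\psi=\frac{K(f\psi)}v,\qquad\langle\psi_1,\psi_2\rangle=\int_0^L\psi_1\psi_2\,v^{p+1}dt .
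\]
The operator $P$ is compact, self-adjoint and positive definite. It preserves positivity and satisfies $P1=1$, so its top eigenvalue is $1$. Let $\lambda=\lambda(\e)>0$ be its largest eigenvalue on $1^\perp$. By Lemma~\ref{lem:cont}, $\lambda$ is continuous in $\e$.

\begin{proposition}\label{prop:crit}
Suppose that for some $c>0$,
\begin{equation}\label{eq:crit}
v''-\frac{(v')^2}v<c\,\frac{v^{1-p}-1}{p-1}\quad\text{on}\quad(0,L).
\end{equation}
Then $p\lambda\ne1$. If in addition $v''/v$ is nondecreasing on $(0,L)$, then $p\lambda<1$.
\end{proposition}

\begin{proof}
Continuous nonincreasing functions span a dense subspace. So one of them, $\psi_0\perp1$, has a nonzero projection $\psi$ on the $\lambda$-eigenspace. Then $\lambda^{-m}P^m\psi_0\to\psi$. By Lemmas~\ref{lem:order} and~\ref{lem:second}, $\psi$ is nonincreasing. Since $\psi\perp1$, it follows that $\langle H,\psi\rangle\ge0$ for every nonincreasing $H$, with strict inequality if $H$ is strictly decreasing.

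Let $c_1=2(p-1)c$ and $h=-(f''+c_1)/f$. Then $Ph=-(v''+c_1)/v$, and
\[
H:=h-pPh=-p(p-1)y^2-c_1\Big(\frac1f-\frac pv\Big).
\]
Differentiating gives
\[
H'=\frac{py}v\Big[c_1(v^{1-p}-1)-2(p-1)vy'\Big].
\]
Since $vy'=v''-(v')^2/v$ and $y<0$, inequality \eqref{eq:crit} says that $H'<0$ on $(0,L)$. Therefore
\[
0<\langle H,\psi\rangle=(\lambda^{-1}-p)\langle Ph,\psi\rangle ,
\]
and $p\lambda\ne1$. If $v''/v$ is nondecreasing, then $Ph$ is decreasing. So $\langle Ph,\psi\rangle>0$ and $p\lambda<1$.
\end{proof}

Let $K_k$ denote $K$ written in the angular variable. On positive, even, continuous $2\pi$-periodic functions of mean one, let $\mathcal T_kw$ be $K_k(w^p)$ divided by its mean. Let $w_\e$ be $v_\e$ divided by its mean, so that $\mathcal T_kw_\e=w_\e$.

\begin{proposition}\label{prop:stable}
\textup{(i)} Suppose $p\lambda(\e)<1$. Then the period is injective near $\e$. For $\e'$ near $\e$ and $k'=2\pi/T_{\e'}$, the iterates $\mathcal T_{k'}^mw_\e$ converge uniformly to $w_{\e'}$.

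\textup{(ii)} If $p\lambda(\e)<1$ for all $\e\in(0,1)$, then the conclusions of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
(i) The derivative of $\mathcal T_k$ at $w_\e$ is conjugate to $pP$ acting modulo constants. Its spectral radius is therefore $p\lambda<1$. Since $K\in L^1$, the operator $K_k$ is norm continuous in $k$. So, in a suitable equivalent norm, there is a closed ball about $w_\e$ which $\mathcal T_{k'}$ maps into itself as a contraction for all $k'$ near $k$. By Lemma~\ref{lem:cont}, $w_{\e'}$ lies in this ball for $\e'$ near $\e$, and is then the unique fixed point there. Finally, two proportional solutions of \eqref{eq:C} are equal. This proves (i).

(ii) The period is continuous and locally injective, hence strictly monotone. Its limits are given by Theorem A.

Now let $\phi=K(pV\phi)$ be periodic, and split it into even and odd parts. If $\phi$ is even, then $P(\phi/v)=p^{-1}\phi/v$. Since $\lambda<1/p<1$, this forces $\phi=0$. On odd functions, $\phi\mapsto K(pV\phi)$ is compact, symmetric for the weight $V$, and has a positive kernel on $(0,L)$. It fixes the positive function $-v'$. By the Perron--Frobenius theorem, $1$ is its top eigenvalue and is simple.
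\end{proof}

\section{The proof of classification for $s\ge1$}\label{sec:class}

\subsection{An invariant class}

\begin{definition}
Let $\mathcal S$ be the set of smooth, positive, even, $2L$-periodic functions $g$ such that $g'<0$ on $(0,L)$ and $\min\{\chi_g,0\}$ is nondecreasing on $(0,L)$, where $\chi_g=g'''/g'$.
\end{definition}

The definition is unaffected by rescaling $t$ or $g$. We say that a function has pattern $(-,+)$ if, for some $t_1\in[0,L]$, it is $\le0$ on $(0,t_1)$ and $\ge0$ on $(t_1,L)$. The monotonicity condition in the definition is equivalent to the following:
\begin{equation}\label{eq:pattern}
\gamma g'-g'''=|g'|(\chi_g-\gamma)\ \text{ has pattern $(-,+)$ for every }\gamma<0 .
\end{equation}
Patterns pass to limits in the sense of distributions. So a uniform limit of elements of $\mathcal S$ lies in $\mathcal S$, provided it is smooth and positive with negative derivative on $(0,L)$. We also note that
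\begin{equation}\label{eq:star}
g\in\mathcal S,\quad t\in(0,L),\quad g''(t)\le0\quad\Longrightarrow\quad\chi_g(t)<0 .
\end{equation}
Otherwise $-g'$ would be convex on $[t,L]$, with positive value and nonnegative slope at $t$. It could then not vanish at $L$.

\begin{lemma}\label{lem:power}
If $g\in\mathcal S$ and $p>1$, then $g^p\in\mathcal S$.
\end{lemma}

\begin{proof}
In this proof write $\chi=\chi_g$, $y=g'/g$ and $q=g''/g=y'+y^2$. Direct computation gives
\[
\chi_{g^p}=\chi+(p-1)S,\qquad S=3q+(p-2)y^2=3y'+(p+1)y^2 ,
\]
and, on $(0,L)$,
\[
S'=|y|\,E,\qquad E=3(q-\chi)-2(p-2)y'.
\]
It suffices to show that $\chi_{g^p}'\ge0$ at every $t\in(0,L)$ where $\chi_{g^p}<0$. Fix such a $t$, and let $d=g(t)-g(L)\in(0,g(t))$. Integration by parts and the definition of $\mathcal S$ give
\begin{equation}\label{eq:taylor}
g''(t)\,d-\tfrac12g'(t)^2=\int_t^L\chi\,(g-g(L))\,|g'|\ \ge\ \tfrac12\min\{\chi(t),0\}\,d^2 .
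\end{equation}
All quantities below are evaluated at $t$.

Suppose $\chi\ge0$. Then \eqref{eq:taylor} gives $q\ge y^2/2$, so $S\ge(p-\frac12)y^2>0$. This contradicts $\chi_{g^p}<0$. Hence $\chi<0$, and so $\chi'\ge0$. It remains to show that $E\ge0$.

\noindent\textit{Case 1:} $y'\le0$. With $\varrho=g/d>1$, inequality \eqref{eq:taylor} reads $\chi\le2q\varrho-y^2\varrho^2$. Since $q\le y^2$, the right side is nonincreasing in $\varrho\ge1$. So $\chi\le2q-y^2$, that is, $q-\chi\ge-y'$. Thus $E\ge-(2p-1)y'\ge0$.

\noindent\textit{Case 2:} $y'>0$. Here $\chi<-(p-1)S\le-3(p-1)y'$ and $q\ge y'$. Thus $E\ge(7p-2)y'>0$.
\end{proof}

\begin{lemma}\label{lem:conv}
The class $\mathcal S$ is preserved by $e^{\tau\partial^2}$ for $\tau>0$, and by $K$ if $s\ge1$.
\end{lemma}

\begin{proof}
These operators commute with differentiation and preserve positivity of odd functions on $(0,L)$. By \eqref{eq:pattern}, it is enough to show that they preserve the pattern $(-,+)$ of a continuous odd function $h\not\equiv0$. Write $h=-g\psi$, where $g$ is odd and equals $|h|$ on $(0,L)$, and $\psi=\pm1$ is even and nonincreasing there. By Lemma~\ref{lem:order}, $Kh/Kg$ is nondecreasing, so $Kh$ has pattern $(-,+)$. The proof of that lemma gives the same for each $G_\alpha$. Finally, $e^{\tau\partial^2}=\lim_{m\to\infty}G_{\sqrt{m/\tau}}^{\,m}$.
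\end{proof}

\subsection{Concavity at the cylindrical level}

\begin{proposition}\label{prop:level}
Let $s\ge1$ and suppose that $v=v_\e\in\mathcal S$. Then \eqref{eq:crit} holds.
\end{proposition}

\begin{proof}
Let $t_0\in(0,L)$ be the point where $v=1$.

\noindent\textit{Step 1: $v''(t_0)\le0$.}
Let $u_\tau=e^{\tau\partial^2}f$ and $U(\tau)=u_\tau(t_0)$, so that $U'(\tau)=u_\tau''(t_0)$. By Lemmas~\ref{lem:power} and~\ref{lem:conv}, $u_\tau\in\mathcal S$ for all $\tau\ge0$. Write $\chi=\chi_{u_\tau}$. If $U'(\tau)<0$, then $\chi(t_0)<0$ by \eqref{eq:star}, and hence $\chi'(t_0)\ge0$. Therefore
\[
U''=u_\tau''''(t_0)=(\chi'u_\tau'+\chi u_\tau'')(t_0)\le\chi(t_0)\,U'.
\]
The coefficient $\chi(t_0)$ is continuous in $\tau$. By Gronwall's inequality, once $U'$ is negative it stays negative.

Let $\mu(\tau)$ be the density from Lemma~\ref{lem:mix}, and let $\bar\mu(\tau)=\int_\tau^\infty\mu$. Since $v(t_0)=f(t_0)=1$,
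\[
\int_0^\infty U'\bar\mu\,d\tau=\int_0^\infty(U-U(0))\,\mu\,d\tau=v(t_0)-f(t_0)=0 .
\]
So either $U'\equiv0$, and then $v''(t_0)=0$, or there is $\tau_0\in(0,\infty)$ with $U'\ge0$ before $\tau_0$ and $U'<0$ after it. By log-concavity, $r=\mu/\bar\mu$ is nondecreasing. Hence
\[
v''(t_0)=\int_0^\infty U'\mu\,d\tau=\int_0^\infty U'\,\big(r-r(\tau_0)\big)\,\bar\mu\,d\tau\le0 .
\]

\noindent\textit{Step 2.}
By Step 1 and \eqref{eq:star}, $c:=-\chi_v(t_0)$ is positive. Since $v\in\mathcal S$, the derivative $(v''+cv)'=(\chi_v+c)v'$ is nonnegative on $(0,t_0)$ and nonpositive on $(t_0,L)$. So $v''+cv$ is largest at $t_0$, where its value is at most $c$. By convexity of $v\mapsto v^{1-p}$,
\[
v''\le c(1-v)\le c\,\frac{v^{1-p}-1}{p-1}.
\]
As $v'\ne0$ on $(0,L)$, this implies \eqref{eq:crit}.
\end{proof}

\subsection{Global classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(a)}]
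Let $\mathcal E$ be the set of $\e\in(0,1)$ such that $v_\e\in\mathcal S$ and $p\lambda(\e)<1$.

\noindent\textit{Step 1: $\mathcal E$ is nonempty.}
As $\e\to1$, expansion \eqref{eq:exp} gives, in the angular variable,
\[
\chi_v=-1-12Ae\cos\theta+o(e),\qquad v''/v=-e\cos\theta+o(e),
\]
where $e>0$ is the amplitude. The errors are even, $2\pi$-periodic and $o(e)$ in $C^2$, so their derivatives are $o(e)\sin\theta$. Hence both functions increase on $(0,\pi)$ for $\e$ near $1$. Then $v_\e\in\mathcal S$, and Propositions~\ref{prop:level} and~\ref{prop:crit} give $p\lambda<1$.

\noindent\textit{Step 2: $\mathcal E$ is closed in $(0,1)$.}
At a limit point, Lemma~\ref{lem:cont} gives $v_\e\in\mathcal S$ and $p\lambda\le1$. Propositions~\ref{prop:level} and~\ref{prop:crit} exclude equality.

\noindent\textit{Step 3: $\mathcal E$ is open.}
Let $\e\in\mathcal E$ and let $\e'$ be near $\e$. Then $p\lambda(\e')<1$ by continuity. By Lemmas~\ref{lem:power} and~\ref{lem:conv}, all the iterates $\mathcal T_{k'}^mw_\e$ lie in $\mathcal S$. They converge to $w_{\e'}$ by Proposition~\ref{prop:stable}(i). So $v_{\e'}\in\mathcal S$.

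Thus $\mathcal E=(0,1)$, and Proposition~\ref{prop:stable}(ii) applies.
\end{proof}

\section{The set of periods}\label{sec:KW}

For $s\ge1$, Theorem~\ref{thm:periods} is contained in Theorem~\ref{thm:main}(a). In this section we let $0<s<1$. By \cite{DPGW,DG}, the operator with symbol $\Theta-1$ is
\[
g\mapsto\int\big(g(t)-g(r)\big)J(t-r)\,dr,
\]
where $J(t)$ is a positive multiple of $\int_{\Ss^{n-1}}(\cosh t-\omega_1)^{-b}d\omega$. The hypergeometric expansion of this spherical mean is
\begin{equation}\label{eq:J}
J(t)=C\sum_{m\ge0}w_me^{-(b+2m)|t|},\qquad w_m=\frac{(b)_m(1+s)_m}{m!\,(n/2)_m}.
\end{equation}
In particular $J+|tJ'|=O(|t|^{-1-2s})$ near $0$. Let $J_T(t)=\sum_jJ(t+jT)$.

\subsection{Preliminaries}
In the next two lemmas we use the angular variable, and we regard even functions as functions of $x=\cos\theta$.

\begin{lemma}\label{lem:convex}
The function $v$ is convex in $x$, and is not affine.
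\end{lemma}

\begin{proof}
Let $\mathcal Ag=g''-\cot\theta\,g'=\sin^2\theta\,g_{xx}$. If $u$ is an even periodic solution of the heat equation, then $\omega=\mathcal Au$ solves $\omega_\tau=\omega''-2\omega/\sin^2\theta$ and vanishes at $0$ and $\pi$. By comparison, the negative part $\omega_-$ is bounded by the Dirichlet heat flow of its initial value. Lemma~\ref{lem:mix} then gives $(\mathcal Av)_-\le K^D(\mathcal Af)_-$, where $K^D$ is the action of $K$ on odd functions. Pairing with $|f'|$ and using $K^D|f'|=|v'|$, we get
\[
\int_0^\pi|f'|(\mathcal Av)_-\le\int_0^\pi|v'|(\mathcal Af)_- .
\]
On the other hand $\mathcal Af=pV\mathcal Av+p(p-1)v^{p-2}(v')^2$. So $|v'|(\mathcal Af)_-\le|f'|(\mathcal Av)_-$, with strict inequality wherever $\mathcal Av<0$. Hence $\mathcal Av\ge0$. If $v$ were affine in $x$, then so would be $v^p=\Theta(D)v$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:W}
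The function
\[
W(\rho)=\frac1{\cos(\rho/2)}\int_{-\pi}^\pi v(\sigma+\rho/2)\,v(\sigma-\rho/2)\cos\sigma\,d\sigma
\]
is nonincreasing and nonconstant on $[0,\pi)$.
\end{lemma}

\begin{proof}
Write $v=v(\pi)+\int_0^\pi1_{[-\zeta,\zeta]}|v'(\zeta)|\,d\zeta$ and expand $W$ bilinearly. The terms involving $v(\pi)$ do not depend on $\rho$. A pair $(\zeta,\eta)$ contributes the integral of $\cos\sigma/\cos(\rho/2)$ over the intersection of two arcs. This contribution is continuous in $\rho$. It is locally constant if the arcs are nested, disjoint, or cover the circle. The remaining pairs form the set
\[
D_\rho=\big\{|\zeta-\eta|<\rho<\min(\zeta+\eta,\,2\pi-\zeta-\eta)\big\}.
\]
There the intersection is $[\rho/2-\eta,\ \zeta-\rho/2]$, and the contribution is $\sin\zeta+\sin\eta-\tan(\rho/2)(\cos\zeta+\cos\eta)$. Thus
\[
\frac{dW}{d\tan(\rho/2)}=-\iint_{D_\rho}(\cos\zeta+\cos\eta)\sin\zeta\sin\eta\;v_x(\cos\zeta)\,v_x(\cos\eta)\,d\zeta\,d\eta .
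\]
The reflection $(\zeta,\eta)\mapsto(\pi-\eta,\pi-\zeta)$ preserves $D_\rho$ and $\sin\zeta\sin\eta$, and it reverses the sign of $\cos\zeta+\cos\eta$. Where this sign is positive, the reflection increases both coordinates. By Lemma~\ref{lem:convex} it then does not increase $v_x(\cos\zeta)v_x(\cos\eta)$. So $W'\le0$. The product decreases strictly when $\zeta$ and $\eta$ are small, so $W'<0$ for small $\rho>0$.
\end{proof}

\begin{lemma}\label{lem:J}
Let $T=2L=2\pi/k$ with $k\le b$, and put $\kappa(t)=\frac bn\,k\cot(kt/2)$. Then $J_T'+\kappa J_T<0$ on $(0,L)$.
\end{lemma}

\begin{proof}
Note that $b/n<5/6$, since $n\ge3$ and $s<1$.

\noindent\textit{Case 1:} $t\ge L/2$. Put $z=k(L-t)\in(0,\pi/2]$. By \eqref{eq:J}, $J_T$ is a positive combination of the functions $\cosh\beta(L-t)$ with $\beta\ge b\ge k$. Hence
\[
-J_T'/J_T\ge k\tanh z>\tfrac56k\tan(z/2)>\kappa .
\]
The middle inequality holds at $z=\pi/2$, and therefore on $(0,\pi/2]$, because $\tanh z$ is concave and $\tan(z/2)$ is convex.

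\noindent\textit{Case 2:} $t<L/2$. Since $(m+1)w_{m+1}\ge(m+1+s)w_m$, we have, for all $r>0$,
\begin{equation}\label{eq:logJ}
-\frac{J'(r)}{J(r)}\ge b+\frac{2(1+s)}{e^{2r}-1}=\frac n2-1+(1+s)\coth r .
\end{equation}
Also $\kappa\le2b/(nt)\le(1+s)/t$ and $n/2-1\ge b/5$. Therefore $|J'(t)|-\kappa J(t)\ge bJ(t)/5$.

The other terms of $J_T(t)$ are evaluated at the points $t_1=T-t$, $t_2=T+t$, $t_3=2T-t,\dots$. These satisfy $t_j\ge3L/2$ and $b(t_j-t)\ge jbL\ge j\pi$. So $\beta e^{-\beta(t_j-t)}$ decreases in $\beta\ge b$, and \eqref{eq:J} gives $|J'(t_j)|\le be^{-j\pi}J(t)$. By \eqref{eq:logJ}, $e^{br}(1-e^{-2r})J(r)$ is nonincreasing. Hence
\[
\kappa J(t_j)\le\frac{2b}{nt}\cdot\frac{2t}{1-e^{-2t_j}}\,e^{-j\pi}J(t)\le\frac{4b}n\Big(1+\frac b{3\pi}\Big)e^{-j\pi}J(t)\le2be^{-j\pi}J(t).
\]
Summing over $j$, we obtain
\[
-J_T'(t)-\kappa J_T(t)\ge bJ(t)\Big(\frac15-\frac3{e^\pi-1}\Big)>0 .\qedhere
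\]
\end{proof}

\subsection{A Kazdan--Warner identity}

\begin{proof}[Proof of Theorem~\ref{thm:periods} for $s<1$]
By Lemma~\ref{lem:cont} and Theorem A, it suffices to show that $T_\e\ne T_*$. Suppose that $k=k_*$. The first factor of $\Theta$ equals $p$ at $\xi^2=ab$, so $k^2\le ab<b^2$.

We work in the angular variable. Let $\nu=1/(p+1)$, so that $1-\nu=b/n$, and put $X_\nu g=\sin\theta\,g'+\nu\cos\theta\,g$. Then
\begin{equation}\label{eq:KW}
\int_{-\pi}^\pi\Theta(D)v\cdot X_\nu v=\int_{-\pi}^\pi v^pX_\nu v=\nu\int_{-\pi}^\pi(\sin\theta\,v^{p+1})'=0 .
\end{equation}
Truncate the series \eqref{eq:J} after finitely many terms, and let $j$ be the periodization of the result in the angular variable. Let $m=\int_{-\pi}^\pi j$. The corresponding operator is $\Theta_j=1+m-j*{}$, and its eigenvalue on $\cos\theta$ is $\Theta_j(k)=1+m-\int j\cos\theta$.

The adjoint of $X_\nu$ is $-X_{1-\nu}$, and
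\[
\sin\theta-\sin\theta'=(\cos\theta+\cos\theta')\tan\tfrac{\theta-\theta'}2 .
\]
Symmetrizing the double integral therefore gives
\[
-\int(j*v)X_\nu v=\int vX_{1-\nu}(j*v)=\int_0^\pi Z_jW\,d\rho,
\]
where $Z_j=(1-\nu)(1+\cos\rho)j+\sin\rho\,j'$. Moreover
\[
\int vX_\nu v=(\nu-\tfrac12)W(0),\qquad\int_0^\pi Z_j=\tfrac12\Big((1-\nu)m-\nu\int j\cos\theta\Big).
\]
Combining these three formulas, we find
\[
\int\Theta_jv\cdot X_\nu v=\frac\nu2\big(\Theta_j(k)-p\big)W(0)+\int_0^\pi Z_j\,\big(W-W(0)\big)\,d\rho .
\]
Since $W-W(0)=O(\rho^2)$ and $Z_j=O(\rho^{-1-2s})$ uniformly, we may remove the truncation by dominated convergence. As $\Theta(k)=p$, identity \eqref{eq:KW} becomes
\[
\int_0^\pi Z\,\big(W-W(0)\big)\,d\rho=0 .
\]
Here $Z(\rho)$ is a positive multiple of $\sin\rho\,(J_T'+\kappa J_T)(\rho/k)$, which is negative by Lemma~\ref{lem:J}. By Lemma~\ref{lem:W} the integral is positive, a contradiction.
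\end{proof}

\section{The proof of classification for $s<1$}\label{sec:small}

If no $\delta$ and $n_0$ work in (b) and (c), there is a sequence $(n_i,s_i)$ with $s_i<1$ for which the conclusion of Theorem~\ref{thm:main} fails. After passing to a subsequence, either $n_i\to\infty$, or $n_i$ is constant and $s_i\to1$. We fix such a sequence, and we often drop the index $i$. Note that $p_i\to p_\infty\in[1,5]$.

\subsection{A priori estimates}
The mean and variance of $\mu$ are the sums over $j$ of $(a+2j)^{-r}-(b+2j)^{-r}$, for $r=2$ and $r=4$ respectively. Hence the mean $\bar\tau$ satisfies
\begin{equation}\label{eq:mom}
\frac{p-1}{2b}\le\bar\tau\le\frac{p-1}{2b}\Big(1+\frac4a\Big),\qquad\operatorname{Var}\mu\le\frac{2\bar\tau}{a^2}.
\end{equation}

\begin{lemma}\label{lem:sup}
For large $i$, all Delaunay solutions satisfy $v\le C$, with $C$ independent of $i$ and $\e$.
\end{lemma}

\begin{proof}
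For constant $n_i$ this follows from \eqref{eq:sup}. Let $n_i\to\infty$, so that $p\to1$. We use an estimate of Li--Yau type \cite{LY}.

Let $c=\max(-\ln f)''$ and $u_\tau=e^{\tau\partial^2}f$. The function $z=(\ln u_\tau)''$ solves $z_\tau=z''+2(\ln u_\tau)'z'+2z^2$. By the maximum principle, $z\ge-c/(1+2c\tau)$. Since $\partial_\tau\ln u_\tau\ge z$, the function $u_\tau(t)\sqrt{1+2c\tau}$ is nondecreasing in $\tau$.

Put $I_r=\int(1+2c\tau)^{-r}d\mu$. Then $v\ge I_{1/2}f$. By the Cauchy--Schwarz inequality and then Chebyshev's integral inequality,
\[
(\ln v)''\ge\frac{\int zu_\tau\,d\mu}{\int u_\tau\,d\mu}\ge-c\,\frac{I_{3/2}}{I_{1/2}} .
\]
Since $\min(\ln v)''=-c/p$, we conclude that $I_{3/2}/I_{1/2}\ge1/p$.

If $c=2b$, then \eqref{eq:mom} and Taylor's formula give $I_r=1-2r(p-1)+o(p-1)$. So $I_{3/2}/I_{1/2}=1-2(p-1)+o(p-1)<1/p$ for large $i$, which is impossible. By Lemma~\ref{lem:cont}, $c$ is continuous in $\e$ and tends to $0$ as $\e\to1$. Hence $c<2b$ for all $\e$. Thus $V\le1/I_{1/2}\le1+(p-1)(1+o(1))$, and $v\le3$ for large $i$.
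\end{proof}

We now replace $t$ by $\sqrt{2a}\,t$, keeping the same names for functions and periods. This does not affect whether \eqref{eq:crit} holds for some $c$. Equation \eqref{eq:ell} then has the symbol
\begin{equation}\label{eq:limit}
\ell_i(\xi)=\frac{\Theta(\sqrt{2a}\,\xi)-1}{p-1},\qquad0\le\ell_i(\xi)\le9\xi^2,\qquad\ell_i(\xi)\to\xi^2\ \text{ locally uniformly}.
\end{equation}
The bound follows from $\Theta-1=\int(1-\cos\xi t)J\,dt\le\bar\tau\xi^2$. For constant $n_i$, the limit follows from $\Theta\to1+\xi^2/a^2$ and $p-1\to2/a$. For $n_i\to\infty$, it follows from \eqref{eq:mom} and $\bar\tau\xi^2-\frac12\xi^4\operatorname{Var}\mu\le\ln\Theta\le\bar\tau\xi^2$.

\begin{lemma}\label{lem:mass}
For large $i$ and all $\e$ we have $L\ge C^{-1}$ and $\int_{-L}^L\big(v+(v')^2\big)\le C$.
\end{lemma}

\begin{proof}
By the last part of the proof of Proposition~\ref{prop:stable}, the top eigenvalue of $K\circ pV$ on odd functions is $1$. So $\int gKg\le\int g^2/(pV)$ for odd periodic $g$. Take $g=\sin(\pi t/r)1_{\{|t|\le r\}}$ on $[-L,L]$, with $0<r\le L$. Since $\widehat K$ is convex in $\xi^2$, Jensen's inequality gives $\int gKg\ge\widehat K(\pi/r)\int g^2$. As $V$ decreases on $(0,L)$, we obtain
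\[
N'(v(r))=\frac{pV(r)-1}{p-1}\le\ell_i(\pi/r).
\]
For $r$ larger than a fixed constant, the right side is at most $1/2$. Then $N(v)\le-v/(2p)$. Since $\int N(v)=0$ and $v\le C$, it follows that $\int v\le C$.

Next, $\int v'\,\ell_i(D)v'=\int N'(v)(v')^2\le C\int(v')^2$. By \eqref{eq:limit} and the monotonicity of $\ell_i$, at least half of $\int(v')^2$ comes from frequencies in a fixed bounded interval. This bounds $k$ from above and gives $\int(v')^2\le C\int v^2$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(b)} and {\rm(c)}]
Let $\e_i\in(0,1)$ be arbitrary. By Lemmas~\ref{lem:sup} and~\ref{lem:mass}, along a subsequence $v_i=v_{\e_i}$ converges locally uniformly to an even function $v\ge0$, and $L_i\to L\in(0,\infty]$. By \eqref{eq:limit},
\[
-v''=N(v),\qquad v(0)\ge1 ,
\]
where $N$ now has exponent $p_\infty$. The function $N$ is log-Lipschitz, so the Cauchy problem for this ODE has unique solutions. In particular $v>0$. We show that $p_i\lambda(\e_i)\ne1$ for large $i$ in this subsequence.

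\noindent\textit{Case 1: $L<\infty$ and $v\not\equiv1$.}
By Lemma~\ref{lem:exp} the convergence is in $C^2$. We have $(v^{1-p}-1)/(p-1)=-N(v)/v^p$, and in the limit
\[
v''-\frac{(v')^2}v+\frac{N(v)}{v^p}=-N(v)(1-v^{-p})-\frac{(v')^2}v<0
\]
everywhere, because $v'\ne0$ where $v=1$. So \eqref{eq:crit} holds for large $i$, and Proposition~\ref{prop:crit} applies.

\noindent\textit{Case 2: $L<\infty$ and $v\equiv1$.}
Now \eqref{eq:exp} holds with $k=1$ and $A=p_\infty/12$. In the angular variable it gives
\[
\frac{v_i^{1-p_i}-1}{p_i-1}-v_i''+\frac{(v_i')^2}{v_i}=e_i^2\big(p_\infty\cos^2\theta+\sin^2\theta+o(1)\big)>0 .
\]
As in \S\ref{sec:class}, $v_i''/v_i$ increases on $(0,\pi)$. Proposition~\ref{prop:crit} gives the stronger conclusion $p_i\lambda(\e_i)<1$.

\noindent\textit{Case 3: $L=\infty$.}
By Lemma~\ref{lem:mass} and monotonicity, $v_i(t)\le C/|t|$ on $[-L_i,L_i]$, and $v'\in L^2(\R)$. Suppose that $p_i\lambda(\e_i)=1$ along a further subsequence. Then there are even periodic functions $\phi_i$ with
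\[
\ell_i(D)\phi_i=N_i'(v_i)\phi_i,\qquad\int_{-L_i}^{L_i}\phi_i^2=1 .
\]
We have $N_i'(v_i)\le C$ everywhere, and $N_i'(v_i)\le-C^{-1}$ for $R\le|t|\le L_i$, with $R$ fixed. Also
\[
0\le\int\phi_i\,\ell_i(D)\phi_i=\int N_i'(v_i)\phi_i^2\le C .
\]
The lower bound keeps $\int_{-R}^R\phi_i^2$ away from zero. The upper bound makes the high frequencies of $\phi_i$ uniformly small, so $(\phi_i)$ is precompact in $L^2_{\rm loc}$. By \eqref{eq:limit}, a limit is a nonzero even solution $\phi\in L^2(\R)$ of $-\phi''=N'(v)\phi$.

The odd function $v'\in L^2(\R)$ is another nonzero solution, so their Wronskian is a nonzero constant. But $N'(v)<0$ for $t\ge R$. So for large $t$ each of the two solutions has one sign and convex absolute value, and it tends to zero together with its derivative. Hence the Wronskian vanishes, a contradiction.

Since the sequence $\e_i$ was arbitrary, for all large $i$ we have $p_i\lambda(\e)\ne1$ for every $\e\in(0,1)$. Now choose $\e_i\to1$. By Lemma~\ref{lem:mass} the periods are then bounded, and Case 2 occurs. So, along a subsequence, $p_i\lambda(\e_i)<1$. By continuity in $\e$, we have $p_i\lambda<1$ on all of $(0,1)$ for these $i$. Proposition~\ref{prop:stable}(ii) now contradicts the choice of $(n_i,s_i)$.
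\end{proof}

\section{Extensions and applications}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
A positive solution with $u(e^Tx)=e^{-aT}u(x)$ is singular at the origin. By Theorem A, it is either $|x|^{-a}$ or a Delaunay solution with least period $T/j$ for some integer $j\ge1$. By Theorem~\ref{thm:periods}, the index $j$ occurs if and only if $j<T/T_*$. There are $\lceil T/T_*\rceil-1$ such integers. In the cases of Theorem~\ref{thm:main}, each of them gives exactly one solution up to dilation.
\end{proof}

The results of \S\ref{sec:crit} and Lemma~\ref{lem:power} hold for every order. Our proof uses $s\ge1$ only in Lemma~\ref{lem:conv} and in Step 1 of Proposition~\ref{prop:level}, where $\mu$ must be log-concave. For $s<1$ the density $\mu$ is log-convex instead. To complete Theorem~\ref{thm:main}, it would suffice to prove \eqref{eq:crit} for the remaining parameters by another method.

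\end{document}
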